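# Exact Current of the Self-Consistent Open Peierls Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-field steady states of a Takayama–Lin-Liu–Maki chain between two biased reservoirs are studied with no ansatz for the lattice distortion. Self-consistency is shown to imply a conservation law along the chain and a sum rule at each contact. These give the current of every self-consistent state of a long chain, boundary layers included, in terms of its bulk density of states, at any temperature, bias and contact strength. The result differs at leading order from that for a rigid distortion. The uniform branch with negative differential conductivity cannot be joined to the contacts unless both are tuned to one special transparency. At zero temperature, the state minimizing an exact nonequilibrium potential carries no current below a threshold voltage and a continuous, strictly increasing current above it, which is obtained explicitly.

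## 1. Introduction

A conductor between two reservoirs at different chemical potentials can reach a nonequilibrium steady state (NESS), in which each scattering state is occupied according to the reservoir it comes from [1]. If the conductor has an order parameter, the scatterer itself depends on the bias.

Ajisaka, Nishimura, Tasaki and Terasaki [2] studied this problem for the Takayama–Lin-Liu–Maki (TLM) chain [3]. They derived a self-consistent equation for the distortion $\Delta(x)$ and solved it by taking $\Delta$ constant and neglecting the regions near the contacts. At low temperature they obtained an S-shaped current–voltage curve, whose branch of negative differential conductivity (NDC) they found to be stable at constant current. Solitons and polarons were later treated with the same neglect of the ends and the same formula for the current [4].

Wang, Yang, Yao and Wu [5] relaxed lattices of up to 50 sites numerically. They found that the bias creates a soliton lattice and that its midgap band carries the current. Related modulated states occur in biased superconductors [6]. The long-chain conductance is known rigorously for a *prescribed* periodic sample [7], and the feedback of Friedel oscillations on a barrier is known to leading logarithmic order [8]. To our knowledge, the current of the fully self-consistent open chain has not been obtained analytically.

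We obtain it here. The boundary layers occupy a vanishing fraction of a long chain, but every transmitted electron crosses them. We show that they change the current at leading order and restrict which bulk states can occur. The main result is formula (4.2).

Several tools are borrowed. The equation for the diagonal Green function is that of Eilenberger [9]. Our conserved matrix is a spatial counterpart of the Lax vector of time-dependent BCS theory [10]. Forces are expressed through scattering data as in Ref. [11], and the long-chain limit uses the geometry of Weyl functions in the spirit of Ref. [12]. The soliton lattice and its spectrum come from the equilibrium Peierls problem [13]. What we add is the contact sum rule and its consequences for transport.

Section 2 specifies the model. Section 3 derives identities valid at any length, and Sec. 4 gives the current of a long chain. Section 5 treats the NDC branch and the states of lowest potential, and Sec. 6 discusses the scope of the results. Appendix A collects properties of the scattering states. Appendix B proves the main formula, and Appendix C identifies the bulk of the minimizers.

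## 2. Open TLM Model

We set $\hbar$, $k_B$ and the Fermi velocity equal to one. The chain is described by

$$
H_S=\sum_\sigma\int_0^\ell\Psi_\sigma^\dagger\,[-i\sigma_y\partial_x+\Delta\sigma_x]\,\Psi_\sigma\,dx+\frac1{2\pi\lambda}\int_0^\ell\Big[\Delta^2+\frac{\Pi^2}{\omega_0^2}\Big]dx ,
\tag{2.1}
$$

with $\Psi_1(0)=\Psi_2(\ell)=0$. The left reservoir couples to $\Psi_2(0)$ and the right one to $\Psi_1(\ell)$. Their distributions are $f_{L,R}(\epsilon)=1/(e^{(\epsilon\pm\mu)/T}+1)$, where $\mu=eV/2\ge0$. Energy integrals are cut off at $\omega_c>\mu$, as in Ref. [2].

The contacts have energy-independent self-energies $-iw_L$ and $-iw_R$, with arbitrary $w_j>0$. We write

$$
c_j=\tfrac12(w_j+w_j^{-1})\ge1,\qquad c=\tfrac12(c_L+c_R).
$$

Reference [2] evaluates the current for such contacts with $w_L=w_R$. Its normal conductance is $G_0=e^2/(\pi c)$.

For real $\Delta\in L^2(0,\ell)$, the one-electron equation at energy $z$ is

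$$
u'=Au,\qquad A=-\Delta(x)\sigma_z+z\Omega,\qquad \Omega=i\sigma_y .
\tag{2.2}
$$

Let $u_L$ and $u_R$ be the solutions with

$$
u_L(0)=(w_L^{1/2},\,-iw_L^{-1/2})^T,\qquad u_R(\ell)=(w_R^{-1/2},\,iw_R^{1/2})^T ,
\tag{2.3}
$$

and define

$$
D=\det(u_L,u_R),\qquad t=\frac{2i}{D},\qquad G(z,x)=-\frac{u_Lu_R^T+u_Ru_L^T}{D}.
\tag{2.4}
$$

As shown in Appendix A, $t$ and $G$ are analytic for $\operatorname{Im}z\ge0$, and

$$
G'=AG+GA^T,\qquad \det G=-1,\qquad \operatorname{Im}G>0 .
\tag{2.5}
$$

At real energies $\mathcal T=|t|^2$ is the transmission probability. The local spectral matrix $\rho=\operatorname{Im}G$ is the sum of contributions from the two reservoirs,

$$
\rho_L=\tfrac12\mathcal T\operatorname{Re}(u_Ru_R^\dagger),\qquad \rho_R=\tfrac12\mathcal T\operatorname{Re}(u_Lu_L^\dagger),\qquad \rho_j(-\epsilon)=\sigma_z\rho_j(\epsilon)\sigma_z .
\tag{2.6}
$$

The self-consistent equation of Ref. [2], $\Delta=-\pi\lambda\sum_\sigma\langle\Psi_\sigma^\dagger\sigma_x\Psi_\sigma\rangle$, and the current then read

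$$
\Delta(x)=-2\lambda\int_{-\omega_c}^{\omega_c}[f_L\rho_L+f_R\rho_R]_{12}\,d\epsilon,
\qquad
J=\frac e\pi\int_{-\omega_c}^{\omega_c}\mathcal T\,(f_R-f_L)\,d\epsilon .
\tag{2.7}
$$

No further approximation is made below.

## 3. NESS Mean-Field Equation at Finite Length

### 3.1 Potential and stability

By (2.6), $(\rho_j)_{12}$ is odd in $\epsilon$. Inside the cutoff, $f_L$ and $f_R$ have the same odd part $-h/2$, where

$$
h(\epsilon)=\frac{\sinh(\epsilon/T)}{\cosh(\mu/T)+\cosh(\epsilon/T)}\quad(|\epsilon|<\omega_c),\qquad h(\epsilon)=0\quad(|\epsilon|>\omega_c).
$$

This function is analytic except for jumps at $\pm\omega_c$ and, if $T=0$, at $\pm\mu$. For any profile and any pair of contacts, the self-consistent equation is therefore

$$
\Delta(x)=\lambda\int h(\epsilon)\,\rho_{12}(\epsilon,x)\,d\epsilon .
\tag{3.1}
$$

Let $\theta(\epsilon)=\arg t(\epsilon)$, with $\theta(0)=0$. Appendix A gives

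$$
\frac{\delta\theta}{\delta\Delta(x)}=-\rho_{12}(\epsilon,x),\qquad \frac{d\theta}{d\epsilon}=\frac12\int_0^\ell\operatorname{tr}\rho\,dx\equiv\ell\,n_\ell(\epsilon).
\tag{3.2}
$$

Hence the solutions of (3.1) are exactly the critical points of

$$
\Phi[\Delta]=\frac12\int_0^\ell\Delta^2dx+\lambda\int h\,\theta\,d\epsilon .
\tag{3.3}
$$

The adiabatic equation of motion is $\ddot\Delta=-\omega_0^2\,\delta\Phi/\delta\Delta$, so the force is conservative although a current flows.

The second term of (3.3) is nonnegative, because $\theta$ is odd and increasing. It is also weakly continuous on $L^2$ (Appendix A). Thus $\Phi$ has a minimizer for every $\ell$. A minimizer solves (3.1) and, at fixed voltage, has no exponentially growing adiabatic mode of any shape.

### 3.2 Conservation law

For $\operatorname{Im}z>0$ define

$$
M(z,x)=\mathbf 1-\lambda\int\frac{h(\epsilon)\rho(\epsilon,x)}{\epsilon-z}\,d\epsilon .
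\tag{3.4}
$$

The matrix $\rho(\epsilon,x)$ obeys the differential equation in (2.5) with $A(\epsilon)=A(z)+(\epsilon-z)\Omega$. Writing $A=A(z)$, we find

$$
M'=A(M-\mathbf1)+(M-\mathbf1)A^T-\lambda\Big[\Omega,\int h\rho\,d\epsilon\Big].
$$

By parity, $\int h\rho\,d\epsilon=\sigma_x\int h\rho_{12}\,d\epsilon$. Since $[\Omega,\sigma_x]=2\sigma_z$ and $A+A^T=-2\Delta\sigma_z$,

$$
M'=AM+MA^T+2\sigma_z\Big(\Delta-\lambda\int h\rho_{12}\,d\epsilon\Big).
\tag{3.5}
$$

The last term vanishes precisely when $\Delta$ is self-consistent, which we assume from now on.

At a real energy $E$ other than a jump of $h$, put

$$
\mathcal L(E,x)=M(E+i0,x)+\pi\lambda h(E)\,G(E,x).
\tag{3.6}
$$

The imaginary parts cancel. Thus $\mathcal L$ is real and symmetric, and $\mathcal L'=A\mathcal L+\mathcal LA^T$. Because $A$ is traceless, $\det M$ and $\det\mathcal L$ do not depend on $x$.

### 3.3 Contact sum rule

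For real $E$ and a symmetric matrix $Y$, let

$$
B_j(Y)=\tfrac12(\Omega u_j)^\dagger\,Y\,(\Omega u_j).
$$

Since $(\Omega u_j)'=-A^T\Omega u_j$, the number $B_j(\mathcal L)$ is independent of $x$. We evaluate it at contact $j$, where (2.3) gives

$$
B_L(Y)=\tfrac12(w_L^{-1}Y_{11}+w_LY_{22}),\qquad B_R(Y)=\tfrac12(w_RY_{11}+w_R^{-1}Y_{22}).
$$

These functionals are real and independent of the energy. From (2.4) and $u^T\Omega v=\det(u,v)$ one finds $B_j(G)=i$ at the contact, for every energy and every profile. Hence $B_j(\rho)=1$ there. Inserting this in (3.4) and (3.6), we obtain for all $x$

$$
B_j(\mathcal L(E,x))=W_j(E)\equiv\chi(E)+c_j-1,\qquad
\chi(E)=1-\lambda\,\mathrm P\!\!\int\frac{h(\epsilon)}{\epsilon-E}\,d\epsilon .
\tag{3.7}
$$

The right-hand side does not contain $\Delta$. This is why the current can be found without computing the boundary layers. The value $\chi(0)$ is the normal-phase stability index $\chi_N$ of Ref. [2].

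## 4. Long Chain

### 4.1 Electric current

Fix $T\ge0$ and the contacts. Let $\Delta_\ell$ be *any* sequence of solutions of (3.1), with $\ell\to\infty$ and voltages $V_\ell\to V$, where $eV/2<\omega_c$. Suppose that the measures $n_\ell\,d\epsilon$ converge against continuous test functions of compact support. This always holds along a subsequence. Appendix B proves the following.

**(I)** *The limit has a density $n(\epsilon)$. Apart from a countable set, the real axis consists of open intervals where $n=0$ (gaps) and open intervals where $n\ge1$ (bands). Put*

$$
X(E)=1-\lambda\,\mathrm P\!\!\int\frac{h(\epsilon)\,n(\epsilon)}{\epsilon-E}\,d\epsilon .
\tag{4.1}
$$

*The transmission converges weakly to zero in the gaps, and in the bands to*

$$
\boxed{\ \mathcal T_\infty(E)=\frac1{n(E)}\;\frac{X(E)}{\chi(E)+c-1}\ }
\tag{4.2}
$$

*In particular, $J$ converges to the integral in (2.7) with $\mathcal T=\mathcal T_\infty$. Moreover, in the bands $X\neq0$ and*

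$$
\frac{n(E)\,W_j(E)}{X(E)}\ge1\qquad(j=L,R).
\tag{4.3}
$$

Weak convergence means convergence after integration against any bounded function of compact support, so the Fabry–Pérot oscillations are averaged. The normalization is such that $n=1$ for an undistorted bulk.

The proof has a simple structure. In the bulk, $\mathcal L$ equals $X/n$ times the spectral matrix. The sum rule (3.7) then fixes the probability with which each boundary layer reflects a bulk wave. Combining the two reflections gives (4.2). Inequality (4.3) says that each reflection probability lies between zero and one.

### 4.2 Spatially uniform bulk

Write $\kappa=\sqrt{\epsilon^2-\bar\Delta^2}$ and $\eta(\epsilon)=h(\epsilon)/\epsilon$. The uniform solutions of Ref. [2] are $\bar\Delta=0$ and the roots $\bar\Delta>0$ of

$$
1+\lambda S=0,\qquad S=-2\int_0^\infty\eta\,d\kappa .
\tag{4.4}
$$

We call the bulk *uniform* if $n=|\epsilon|/\kappa$ for $|\epsilon|>\bar\Delta$ and $n=0$ otherwise, with such a $\bar\Delta$. This includes all solutions that approach $\pm\bar\Delta$ away from the ends and from finitely many solitons or polarons.

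Using $\mathrm P\!\int_0^\infty d\kappa/(\epsilon^2-E^2)=0$ for $E>\bar\Delta$, we can write (4.1) as

$$
X(E)=1+\lambda S+2\lambda E^2\int_0^\infty\frac{\eta(E)-\eta(\epsilon)}{\epsilon^2-E^2}\,d\kappa .
\tag{4.5}
$$

The current is then

$$
J=\frac{2e}{\pi}\int_{\bar\Delta}^{\omega_c}dE\;\frac{\sqrt{E^2-\bar\Delta^2}}{E}\;\frac{X(E)}{\chi(E)+c-1}\;\frac{\sinh(\mu/T)}{\cosh(\mu/T)+\cosh(E/T)} .
\tag{4.6}
$$

The formula of Refs. [2, 4] is (4.6) with $X$ and $\chi$ replaced by one. This replacement fails even at weak coupling. By (4.4), the term of order one in (4.5) cancels in the ordered phase.

## 5. Nonequilibrium Phase Transitions

### 5.1 The branch with negative differential conductivity

Reference [2] defines the stability index $\chi_V=\lambda\bar\Delta\,\partial S/\partial\bar\Delta$. Its NDC branch is the middle branch of the S-shaped curve, on which $\chi_V<0$.

Since $\eta$ depends only on $\kappa^2+\bar\Delta^2$, we have $\chi_V=-2\lambda\bar\Delta^2\int_{\kappa=0}^\infty d\eta/\kappa$, where the jumps of $\eta$ are included. Integrating by parts and comparing with (4.5) gives

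$$
X(\bar\Delta+0)=\chi_V .
\tag{5.1}
$$

On this branch $X$ is thus negative at the band edge, whereas $X\to+\infty$ logarithmically as $E\uparrow\omega_c$. Therefore

$$
E_0=\sup\{E\in(\bar\Delta,\omega_c):X(E)<0\}
$$

lies strictly between $\bar\Delta$ and $\omega_c$. At $T=0$ the branch has $\bar\Delta<\mu$, and $X\to-\infty$ as $E\to\mu$, so $E_0>\mu$.

In all cases $X$ and $W_j$ are analytic near $E_0$, and $X$ changes sign there. By (4.3), $W_L$ and $W_R$ both have the sign of $X$, so both must vanish at $E_0$. We have proved:

**(II)** *At any temperature, a uniform solution with $\chi_V<0$ is not the bulk of any sequence of self-consistent states of the open chain, unless*

$$
c_L=c_R=1-\chi(E_0).
\tag{5.2}
$$

Statement (I) allows the voltage to depend on $\ell$. Hence (II) holds at constant current as well as at constant voltage. If $c_L\ne c_R$, the entire branch is excluded.

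At $T=0$ the exceptional condition is elementary. Let $y=\kappa/\epsilon$, and denote its values at $\epsilon=\mu,\omega_c,E$ by $y_\mu,y_c,y_E$. Then

$$
X(E)=-2\lambda\,\mathrm P\!\!\int_{y_\mu}^{y_c}\frac{dy}{y^2-y_E^2},\qquad
\chi(E)=1-\lambda\log\Big|\frac{\omega_c^2-E^2}{\mu^2-E^2}\Big| .
\tag{5.3}
$$

The zero of $X$ is at $y_E^2=y_\mu y_c$, and (4.4) reads $\operatorname{artanh}y_c-\operatorname{artanh}y_\mu=1/(2\lambda)$. Together these give $E_0^2=\mu\Delta_0$, where $\Delta_0=\omega_c/\cosh\frac1{2\lambda}$ is the zero-bias distortion. Condition (5.2) becomes

$$
c_L=c_R=\lambda\log\frac{\omega_c^2-\mu\Delta_0}{\mu(\Delta_0-\mu)} .
$$

For given contacts this is a quadratic equation in $\mu$. Even with identical contacts, at most two points of the branch can survive.

### 5.2 Phases at absolute zero temperature

We next compute the current of the minimizers of $\Phi$. Let $\tau=\tanh\frac1{2\lambda}$. For $0\le a<\omega_c$ and $0\le\vartheta\le\pi/2$, define $b>0$ and $E_\vartheta\ge0$ by

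$$
\omega_c^2-b^2=\tau^2(\omega_c^2-a^2),\qquad
\omega_c^2-E_\vartheta^2=\frac{\tau^2(\omega_c^2-a^2)}{\tau^2\cos^2\vartheta+\sin^2\vartheta}.
\tag{5.4}
$$

Then $E_\vartheta$ increases with $\vartheta$ from $a$ to $b$. Let $\langle\cdot\rangle$ denote the uniform average over $\vartheta$. As $a$ goes from $0$ to $\omega_c$, $\langle E_\vartheta\rangle$ increases continuously from

$$
\mu_c=\frac{2\omega_c}{\pi}\arcsin\frac{\Delta_0}{\omega_c}
\tag{5.5}
$$

to $\omega_c$.

**(III)** *Let $T=0$ and let $\Delta_\ell$ minimize $\Phi$. For $\mu\le\mu_c$ the bulk is uniform with $\bar\Delta=\Delta_0$, and $J\to0$. For $\mu>\mu_c$ the gaps are $a<|E|<b$, with $a$ fixed by $\langle E_\vartheta\rangle=\mu$, and the current tends to*

$$
J=\frac{4e\lambda}{\pi}\int_0^a
\frac{\operatorname{artanh}\Big(\tau\sqrt{\dfrac{a^2-E^2}{b^2-E^2}}\Big)}
{c-\lambda\log\dfrac{\omega_c^2-E^2}{\mu^2-E^2}}\;dE .
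\tag{5.6}
$$

*This current is continuous in $V$ and strictly increasing above the threshold.*

Appendix C determines the gaps, which are those of the soliton lattice. It also shows that, for $|E|<a$,

$$
\nu(E)\equiv\frac{X(E)}{n(E)}=2\lambda\operatorname{artanh}\Big(\tau\sqrt{\frac{a^2-E^2}{b^2-E^2}}\Big)
=1-\lambda\Big\langle\log\frac{\omega_c^2-E^2}{E_\vartheta^2-E^2}\Big\rangle .
\tag{5.7}
$$

Since $a<\mu<b$, only the central band conducts. Equations (4.2) and (5.3) then give (5.6).

To prove monotonicity, put $W=\chi+c-1$ and let a dot denote $\partial/\partial(a^2)$ at fixed $E\in[0,a)$. By (5.4),

$$
r_\vartheta\equiv\frac{\partial E_\vartheta^2}{\partial (a^2)}=\frac{\omega_c^2-E_\vartheta^2}{\omega_c^2-a^2}.
$$

Consequently

$$
\frac{\dot\nu}{\lambda}
=\Big\langle\frac{r_\vartheta}{E_\vartheta}\,\frac{E_\vartheta}{E_\vartheta^2-E^2}\Big\rangle
\ \ge\ \Big\langle\frac{r_\vartheta}{E_\vartheta}\Big\rangle\Big\langle\frac{E_\vartheta}{E_\vartheta^2-E^2}\Big\rangle
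\ >\ \Big\langle\frac{r_\vartheta}{E_\vartheta}\Big\rangle\frac{\mu}{\mu^2-E^2}
=\frac{\dot W}{\lambda}>0 .
$$

The first inequality is Chebyshev's, because both factors decrease with $E_\vartheta$. The second is Jensen's, because $y/(y^2-E^2)$ is strictly convex for $y>E$.

By (4.3), $0<\nu\le W$. Hence $\mathcal T_\infty=\nu/W$ increases with $a$ at each energy, and the conducting band widens at the same time. Thus $J$ increases strictly. Continuity, including at $a=0$, follows by dominated convergence from $\mathcal T_\infty\le1$.

In the limit $\lambda\to0$ at fixed $\Delta_0$ and $\mu$, the threshold is $eV=4\Delta_0/\pi$, and $b^2=a^2+\Delta_0^2$. For $c=1$ the transmission of the central band takes the universal form

$$
\mathcal T_\infty(E)=\frac{\operatorname{arsinh}\big(\sqrt{a^2-E^2}/\Delta_0\big)}{\log\big(2\sqrt{\mu^2-E^2}/\Delta_0\big)} .
$$

For any fixed $c>1$ it is of order $\lambda$.

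### 5.3 Phases at finite temperature

Appendix C also proves the following.

**(IV)** *Let $T>0$ and $\cosh(eV/2T)\le2$. Then the minimizers of $\Phi$ have a uniform bulk, which is ordered if $\chi(0)<0$ and normal otherwise. Their current tends to (4.6).*

This determines the linear conductance at every positive temperature. In the normal phase $n=1$ and $X=\chi$, so

$$
\frac1{\mathcal T_\infty(E)}-1=\frac{c-1}{\chi(E)} .
\tag{5.8}
$$

For a rigid chain the right-hand side would be $c-1$, which gives $J\simeq G_0V$ at every temperature below the cutoff. In the self-consistent chain each imperfect contact induces a distortion, and this multiplies the ratio of reflection to transmission by $1/\chi(E)$. To first order in $\lambda$ the correction is logarithmic, as in Ref. [8]. Formula (5.8) holds up to the transition. As the transition is approached, $\mathcal T_\infty(0)\to0$ for any $c>1$.

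## 6. Summary and Discussions

The conservation law (3.5) and the sum rule (3.7) hold for every self-consistent state of the open TLM chain. For a long chain they yield the transmission (4.2) and the constraint (4.3), with no assumption on the profile or on its stability.

These results change the conclusions of Ref. [2] in three ways. The current of a uniform bulk acquires the factor $cX/(\chi+c-1)$ under the energy integral. The uniform NDC branch is not a steady state of the open chain except under condition (5.2), even at constant current. At zero temperature, the S-shaped curve is replaced by the increasing curve (5.6). The last result gives an analytic long-chain counterpart of the conduction through the soliton band seen numerically in Ref. [5].

All statements concern the mean-field equation (2.7), with equal reservoir temperatures and energy-independent contacts. Statements (I) and (II) hold at every temperature and bias. We have identified the minimizers only at $T=0$ and for $\cosh(eV/2T)\le2$. Elsewhere (4.2) remains valid, but $n$ must be supplied. We have not excluded NDC on modulated branches other than that of (III). Unequal temperatures require a different argument, because $f_L$ and $f_R$ then have different odd parts.

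## Appendix A. Scattering states and Green function

**Analyticity and positivity.** For a solution of (2.2), the flux $I(u)=\operatorname{Im}(\bar u_1u_2)$ obeys

$$
I(u)'=-|u|^2\operatorname{Im}z .
\tag{A.1}
$$

Hence $I(u_R)\ge1$ and $I(u_L)\le-1$ for $\operatorname{Im}z\ge0$, with equality for real $z$. The Weyl functions $m_R=u_{R2}/u_{R1}$ and $m_L=-u_{L2}/u_{L1}$ therefore have positive imaginary parts.

From $D=u_{L1}u_{R1}(m_L+m_R)$ we get $|D|^2\ge4|I(u_L)|I(u_R)\ge4$. Thus $t$ and $G$ are analytic, and $|t|\le1$. With $v_j=u_j/u_{j1}$, direct calculation gives

$$
G=\frac1{m_L+m_R}\begin{pmatrix}-2&m_L-m_R\\ m_L-m_R&2m_Lm_R\end{pmatrix},
\tag{A.2}
$$

$$
\operatorname{Im}G=2\,\frac{\operatorname{Im}m_L\operatorname{Re}(v_Rv_R^\dagger)+\operatorname{Im}m_R\operatorname{Re}(v_Lv_L^\dagger)}{|m_L+m_R|^2}.
$$

For real $z$ we have $\operatorname{Im}m_j=|u_{j1}|^{-2}$ and $|u_j|^2\ge2$. It follows that $\rho=\rho_L+\rho_R$ and

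$$
\mathcal T=\frac{4\operatorname{Im}m_L\operatorname{Im}m_R}{|m_L+m_R|^2}\le\frac12\operatorname{tr}\rho .
\tag{A.3}
$$

The symmetry $u_j(-\bar z)=\sigma_z\overline{u_j(z)}$ gives the parity in (2.6) and $t(-\bar z)=\overline{t(z)}$. It also shows that $m_j(iy)$ is purely imaginary. At $z=0$, (2.2) is diagonal and gives $t(0)>0$.

**Scattering states.** Integrating the equation with the contact self-energies across the ends, we find that a unit source at the left contact produces a solution with

$$
\psi_1(0)-iw_L\psi_2(0)=-1,\qquad \psi_2(\ell)=iw_R\psi_1(\ell).
$$

This solution is $\psi=-t\,u_R/(2\sqrt{w_L})$. The reservoir has spectral weight $w_L/\pi$, so the energy-normalized state is $t\,u_R/\sqrt{4\pi}$ up to a phase. The state incident from the right is likewise $t\,u_L/\sqrt{4\pi}$. Occupying these states with $f_L$ and $f_R$ and summing over spin gives (2.7).

**Variations.** Variation of constants gives $\delta D=\int_0^\ell\det(\delta A\,u_L,u_R)\,dx$. Hence

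$$
\frac{\delta\log t}{\delta\Delta(x)}=-G_{12},\qquad
\frac1\ell\frac{\partial\log t}{\partial z}=g_\ell(z)\equiv\frac1{2\ell}\int_0^\ell\operatorname{tr}G\,dx .
\tag{A.4}
$$

The imaginary parts are (3.2).

If profiles converge weakly in $L^2$ on a bounded interval, solutions of (2.2) with convergent initial data converge uniformly there, locally uniformly in $z$. This follows by applying Gronwall's inequality and the Arzelà–Ascoli theorem to the integral form of (2.2). In particular $\theta$ is weakly continuous.

**Growth.** Put $k_\ell=-i\ell^{-1}\log t$, so that $k_\ell'=-ig_\ell$ and $\operatorname{Im}k_\ell\ge0$. For $y>0$,

$$
y\le\operatorname{Im}k_\ell(iy)\le y+\frac1{2y\ell}\int_0^\ell\Delta^2dx+O(1/\ell).
\tag{A.5}
$$

The lower bound follows from (A.1) and $|u|^2\ge2I(u)$. The upper bound follows from $\|A(iy)\|=\sqrt{y^2+\Delta^2}$.

## Appendix B. The long-chain limit

We prove (I). The claimed limit depends only on $n$, so we may pass to subsequences freely. We use the Herglotz representation of analytic functions with nonnegative imaginary part. We also use the fact that convergence of such functions implies vague convergence of their measures.

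### B.1 Uniform bounds

Write $m_j(iy)=iq_j$ with $q_j>0$. By (A.2),

$$
\operatorname{Im}G_{11}(iy)\,\operatorname{Im}G_{22}(iy)=\frac{4q_Lq_R}{(q_L+q_R)^2}\le1 .
$$

The Herglotz representation gives $\int_{-\omega_c}^{\omega_c}\rho\,d\epsilon\le2\pi\omega_c\operatorname{Im}G(i\omega_c)$. With (3.1) and the Schwarz inequality, this yields $|\Delta_\ell(x)|\le2\pi\lambda\omega_c$.

At $y=1$, (2.2) gives

$$
q_L'=1+2\Delta q_L-q_L^2,\qquad -q_R'=1-2\Delta q_R-q_R^2,
$$

with $q_L(0)=1/w_L$ and $q_R(\ell)=w_R$. Since $\Delta$ is bounded, both functions stay in a fixed compact subinterval of $(0,\infty)$. Thus $G(i,x)$ is bounded. For bounded $z$, it follows that $G$ and $M$ are $O(1/\operatorname{Im}z)$ uniformly in $x$ and $\ell$.

By Montel's theorem we may assume that $\det M_\ell$, $g_\ell$ and $k_\ell$ converge in the upper half-plane. Call the last two limits $g$ and $k$. The measure $dn$ of $g$ is the limit of $n_\ell\,d\epsilon$. It has no atoms, because

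$$
\int_0^1\operatorname{Im}g(E+iy)\,dy\le\operatorname{Im}k(E+i)<\infty .
$$

### B.2 The bulk relation

Choose points $x_\ell$ with $x_\ell\to\infty$ and $\ell-x_\ell\to\infty$. Along a subsequence, $\Delta_\ell(x_\ell+\cdot)$ converges weakly on bounded intervals, and $m_j(z,x_\ell)$ and $M_\ell(z,x_\ell)$ converge. We obtain limits $G_\infty$ and $M_\infty$ on the whole line, with $M_\infty$ bounded in $x$.

By (A.1) and Fatou's lemma, the solutions $u_R/u_{R1}(x_\ell)$ converge to a solution $u_+$ that is square integrable at $+\infty$. In the same way we get $u_-$, square integrable at $-\infty$. Their Wronskian is the limit of $m_L+m_R$, which is nonzero. By (3.5) we can therefore expand, with constant coefficients,

$$
M_\infty=C_+u_+u_+^T+C_-u_-u_-^T+C_0(u_+u_-^T+u_-u_+^T).
$$

The constant $(\Omega u_+)^TM_\infty\Omega u_+=C_-\det(u_+,u_-)^2$ is integrable at $+\infty$, so $C_-=0$. Similarly $C_+=0$. Hence

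$$
M_\infty(z,x)=-iF(z)\,G_\infty(z,x),\qquad F^2=\lim\det M_\ell ,
\tag{B.1}
$$

with $F$ analytic.

As $z\to i\infty$ we have $M_\infty\to\mathbf1$, and $\operatorname{Im}G_\infty\ge0$ forces $F\to+1$. Thus $F$ does not depend on the choice of $x_\ell$. It follows that $M_\ell+iFG_\ell\to0$ uniformly for $\sqrt\ell<x<\ell-\sqrt\ell$. Averaging the trace over $x$, and using that $dn$ has no atoms, we get

$$
1-\lambda\int\frac{h\,dn}{\epsilon-z}=-iF(z)\,g(z).
\tag{B.2}
$$

### B.3 Continuation to the real axis

Take a small disc centred at a real point $E_1$ that is not a jump of $h$, and continue $h$ analytically into it. The function $\mathcal L_\ell=M_\ell+\pi\lambda hG_\ell$, with $h$ taken at voltage $V_\ell$, is real on the diameter. It extends to the disc by reflection and is bounded by $C/|\operatorname{Im}z|$.

On the circle $|z-E_1|=r$ we have $|(z-E_1)^2-r^2|=2r|\operatorname{Im}z|$. The maximum principle for $[(z-E_1)^2-r^2]\mathcal L_\ell$ therefore bounds $\mathcal L_\ell$ on a smaller disc, uniformly in $x$ and $\ell$. By Vitali's theorem, $\mathcal L_\ell(z,x_\ell)$ converges uniformly near $E_1$ to an analytic $\mathcal L_\infty$, real on the axis. By (B.1), above the axis,

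$$
\mathcal L_\infty=-i\nu\,G_\infty,\qquad \nu\equiv F+i\pi\lambda h,\qquad \det\mathcal L_\infty=\nu^2 .
\tag{B.3}
$$

The function $\nu$ is not identically zero. Where $h$ is a real constant, that would contradict $F(i\infty)=1$. Otherwise the continuation of $h$ has poles in the upper half-plane, while $F$ has none.

The zeros of $\nu^2$ are therefore isolated away from the jumps of $h$. On each remaining interval, $\nu$ and $G_\infty=i\mathcal L_\infty/\nu$ continue analytically across the axis, and $\nu$ is either real or purely imaginary.

### B.4 Transmission

If $\nu$ is imaginary, $G_\infty$ is real. Then $\rho_\ell(\epsilon,x_\ell)\,d\epsilon\to0$ on compact subintervals, and (A.3) gives $\mathcal T\to0$ in $L^1$ there.

Now let $\nu$ be real on a compact interval $U$. The matrix $\mathcal L_\infty/\nu=\operatorname{Im}G_\infty$ is positive and has determinant one. It can thus be written

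$$
\frac{\mathcal L_\infty}{\nu}=\frac1{\operatorname{Im}p}\begin{pmatrix}1&\operatorname{Re}p\\ \operatorname{Re}p&|p|^2\end{pmatrix},\qquad\operatorname{Im}p>0 .
$$

By (A.2), the limiting Weyl functions on $U$ are $m_R^\infty=p$ and $m_L^\infty=-\bar p$. They continue analytically near $U$, and we denote the continuations by $p$ and $-\tilde p$. With the Weyl functions of the finite chain at $x_\ell$, define

$$
\alpha=\frac{m_R-p}{m_R-\tilde p},\qquad\beta=\frac{m_L+\tilde p}{m_L+p}.
$$

On $U$, direct calculation gives

$$
B_R(\mathcal L_\infty)=\nu\,\frac{1+|\alpha|^2}{1-|\alpha|^2},\qquad
B_L(\mathcal L_\infty)=\nu\,\frac{1+|\beta|^2}{1-|\beta|^2}.
$$

Since $\mathcal L_\ell$ converges uniformly to a definite matrix, $B_j(\mathcal L_\ell)/B_j(\mathcal L_\infty)\to1$. The sum rule (3.7) now yields, uniformly on $U$,

$$
\frac{1+|\alpha|^2}{1-|\alpha|^2}\to\frac{W_R}{\nu},\qquad
\frac{1+|\beta|^2}{1-|\beta|^2}\to\frac{W_L}{\nu}.
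\tag{B.4}
$$

In particular $W_j/\nu\ge1$, and $|\alpha|$ and $|\beta|$ stay away from one.

In these variables (A.3) reads

$$
\mathcal T=\frac{(1-|\alpha|^2)(1-|\beta|^2)}{|1-\alpha\beta|^2}
=\frac{(1-|\alpha|^2)(1-|\beta|^2)}{1-|\alpha\beta|^2}\Big[1+2\operatorname{Re}\sum_{N\ge1}(\alpha\beta)^N\Big].
$$

By (B.4) the prefactor converges uniformly to $2\nu/(W_L+W_R)$, and the series converges uniformly in $\ell$.

In an upper neighbourhood of $U$, $\operatorname{Im}p$ and $-\operatorname{Im}\tilde p$ have a positive lower bound. There $\alpha$ and $\beta$ are analytic and uniformly bounded, and they tend to zero for $\operatorname{Im}z>0$. Deforming the path upward shows that $\int(\alpha\beta)^NdE\to0$ over every subinterval of $U$. Therefore, weakly on $U$,

$$
\mathcal T\to\frac{2\nu}{W_L+W_R}=\frac{\nu}{\chi+c-1}.
\tag{B.5}
$$

The countable exceptional set does not contribute, since $0\le\mathcal T\le1$.

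### B.5 Identification of $\nu$

By B.2 and B.3, the spatial average of $\frac12\operatorname{tr}\mathcal L_\ell$ converges near the axis to the analytic function $-i\nu g$, which is real on the axis. Where $\nu$ is imaginary, $g$ is thus real and $dn=0$. Where $\nu$ is real, $g=in(E)$ with $n$ analytic. As $dn$ has no atoms, it is absolutely continuous.

In the second case $\det\mathcal L_\ell\to\nu^2>0$. The trace of $\mathcal L_\ell$ then has one sign along the chain and modulus at least $2\sqrt{\det\mathcal L_\ell}$, so $n\ge1$.

Finally, the real part of (B.2) in a band is $X=n\operatorname{Re}F=n\nu$. With this, (B.5) becomes (4.2), and $W_j/\nu\ge1$ becomes (4.3).

## Appendix C. The bulk of the minimizers

### C.1 A comparison argument

Let $\Gamma$ be the empty set, $(-b,b)$ or $\{a<|\epsilon|<b\}$, and let $\Sigma=\mathbb R\setminus\Gamma$. We use two known facts.

First, $\Sigma$ is the spectrum of $-i\sigma_y\partial_x+\Delta_*\sigma_x$ on the line, where $\Delta_*$ is respectively $0$, $b$, or $(b-a)\operatorname{sn}((a+b)x)$ with modulus $(b-a)/(b+a)$ [13].

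Second, the quasimomentum of a smooth periodic profile with mean square $s$ is $z-s/(2z)+o(1/z)$ as $z\to i\infty$. Its imaginary part vanishes on the spectrum.

Suppose that $\psi$ is odd, bounded and compactly supported, and put

$$
F_*(z)=1-\int\frac{\psi(\epsilon)}{\epsilon-z}\,d\epsilon,\qquad
\varphi(\epsilon)=\int_{|\epsilon|}^\infty(\lambda h-\psi)\,d\epsilon' .
$$

Assume that, except at finitely many points,

$$
\operatorname{Re}F_*>0,\ \ \varphi=0\ \text{ on }\Sigma;\qquad
\operatorname{Re}F_*=0,\ \ \varphi>0\ \text{ on }\Gamma .
\tag{C.1}
$$

We claim that the minimizers then have the density of states of $\Delta_*$, and that $X/n=\operatorname{Re}F_*$ on $\Sigma$.

Take any uniformly bounded sequence of profiles, and a subsequence along which $k_\ell\to k$ and $\ell^{-1}\int\Delta^2dx\to s$. As $y\downarrow0$, $\operatorname{Im}k(E+iy)$ decreases to a locally bounded $\gamma(E)\ge0$. By (A.5) and the symmetry of $t$,

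$$
k(z)=z+\frac1\pi\int\frac{\gamma(E)}{E-z}\,dE,\qquad \frac1\pi\int\gamma\,dE\le\frac s2 .
\tag{C.2}
$$

On the axis, $K(\epsilon)\equiv\operatorname{Re}k=\int_0^\epsilon dn$ is the limit of $\theta/\ell$. The antisymmetry of the Hilbert transform and an integration by parts give, respectively,

$$
\int\psi\,(K-\epsilon)\,d\epsilon=\frac1\pi\int\gamma\,(\operatorname{Re}F_*-1)\,dE,\qquad
\int(\lambda h-\psi)(K-\epsilon)\,d\epsilon=\int\varphi\,(dn-d\epsilon).
$$

Adding these and using (C.2), we obtain

$$
\lim\frac\Phi\ell-\lambda\int h\,\epsilon\,d\epsilon+\int\varphi\,d\epsilon
\ \ge\ \frac1\pi\int\gamma\operatorname{Re}F_*\,dE+\int\varphi\,dn\ \ge\ 0 .
\tag{C.3}
$$

For $\Delta_*$ both inequalities are equalities, by the two facts above. For minimizers the left-hand side is therefore at most zero. Hence $\gamma=0$ almost everywhere on $\Sigma$, and $dn=0$ on $\Gamma$.

It follows that $k'=-ig$ is real on $\Sigma$ and imaginary on $\Gamma$. So $k'^2$ extends analytically to the plane with the band edges removed, and it tends to one at infinity. Near an edge $E_e$, the representations of $k$ and $g$ together give $k'=O(1/|z-E_e|)$. Since $dn$ has no atoms, $k'^2$ has at most simple poles.

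Consequently $\gamma$ vanishes at both ends of each gap, and $k'$ has a zero inside each gap. Counting zeros and poles leaves

$$
k'=1,\qquad k'=\frac z{\sqrt{z^2-b^2}},\qquad\text{or}\qquad k'=\frac{z^2-d^2}{\sqrt{(z^2-a^2)(z^2-b^2)}},
$$

where $d$ is fixed by $\int_a^bk'\,dE=0$. Thus $n$ is uniquely determined and equals that of $\Delta_*$.

The function $F_*k'-1$ lies in the Hardy space $H^p$ for $1<p<2$. Its imaginary part on the axis is $-\pi\lambda hn$. Therefore $F_*k'=1-\lambda\int hn\,d\epsilon/(\epsilon-z)$, and the real part gives $X=n\operatorname{Re}F_*$ on $\Sigma$. This proves the claim.

### C.2 Zero temperature

Take $a=0$ if $\mu\le\mu_c$, and otherwise choose $a$ with $\langle E_\vartheta\rangle=\mu$. For $a=0$ we have $b=\Delta_0$ and $\Gamma=(-b,b)$. Put

$$
F_*(z)=2\lambda\operatorname{artanh}(\tau\zeta),\qquad \zeta=\sqrt{\frac{z^2-a^2}{z^2-b^2}},\qquad\operatorname{Re}\zeta>0 .
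$$

This function is analytic in the upper half-plane and equals $1+O(z^{-2})$ at infinity. It is bounded except for logarithms at $\pm\omega_c$, where $\tau\zeta=1$. Its real part is positive inside $\Sigma$ and zero on $\Gamma$.

It therefore has the required form with $\psi=-\operatorname{Im}F_*/\pi$. On the positive axis, $\psi=0$ below $a$ and above $\omega_c$, and $\psi=\lambda$ on $(b,\omega_c)$. In the gap, (5.4) gives $\tau|\zeta(E_\vartheta)|=\tan\vartheta$, so $\psi(E_\vartheta)=2\lambda\vartheta/\pi$.

Thus $\psi/\lambda$ is the $\vartheta$-average of the indicator function of $(E_\vartheta,\omega_c)$. This gives the last expression in (5.7), and also

$$
\varphi(a)=\lambda\big(\langle E_\vartheta\rangle-\mu\big).
$$

This value is zero if $a>0$ and nonnegative if $a=0$. The function $\varphi$ increases on $(a,\mu)$ and decreases to zero on $(\mu,b)$. Hence (C.1) holds, which completes the proof of (III).

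### C.3 Finite temperature

Let $C=\cosh(\mu/T)\le2$. The derivative of $y(C+\cosh y)/\sinh y$, multiplied by $\sinh^2y$, is

$$
\sum_{N\ge1}\frac{4^N-2NC}{(2N+1)!}\,y^{2N+1}>0\qquad(y>0).
$$

So $\eta$ decreases strictly on $(0,\omega_c)$, after which it is zero. The integral in (4.5) is then positive.

If $\chi(0)\ge0$, take $\Gamma=\emptyset$ and $\psi=\lambda h$. Equation (4.5) with $\bar\Delta=0$ gives $\operatorname{Re}F_*=\chi(E)>0$ for $E\ne0$, so (C.1) holds.

If $\chi(0)<0$, the monotonicity of $\eta$ shows that (4.4) has a unique root $\bar\Delta>0$. Take $\Gamma=(-\bar\Delta,\bar\Delta)$ and

$$
F_*(z)=-2\lambda z\sqrt{z^2-\bar\Delta^2}\int_0^\infty\frac{\eta\,d\kappa}{\kappa^2+\bar\Delta^2-z^2},
$$

where the square root behaves as $z$ at infinity. By (4.4), $F_*=1+O(z^{-2})$ there. It is again bounded except for logarithms at $\pm\omega_c$.

On $\Sigma$ we have $\operatorname{Im}F_*=-\pi\lambda h$. Its real part there is $\sqrt{E^2-\bar\Delta^2}/|E|$ times the right-hand side of (4.5), and hence is positive. For $0<E<\bar\Delta$, $F_*$ is purely imaginary and

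$$
\psi(E)=\frac{2\lambda E}{\pi}\sqrt{\bar\Delta^2-E^2}\int_0^\infty\frac{\eta\,d\kappa}{\kappa^2+\bar\Delta^2-E^2}<\lambda E\,\eta(E)=\lambda h(E).
$$

Thus $\varphi>0$ in the gap and (C.1) holds. This proves (IV).
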